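\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A short proof of joint convergence]{A short proof of the joint
convergence of patterned random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Basu, Bose, Ganguly
and Hazra on the joint convergence of independent patterned random matrices.
Convergence in expectation and almost sure convergence follow from a single
estimate, obtained by counting a tuple of circuits forwards and backwards and
multiplying the two bounds. We also prove that Wigner, Toeplitz, Hankel,
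Reverse Circulant and Symmetric Circulant matrices converge jointly, all five
at once, and that real Wigner matrices are asymptotically free of any
independent, jointly convergent patterned family with Property B.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A unital complex algebra $\mathcal A$ with a linear functional $\varphi$
satisfying $\varphi(1)=1$ is called a \textit{non-commutative probability
space}. For $n\times n$ random matrices whose entries have all moments, there
are two natural functionals, the first of them random:
\[
\varphi_1(A)=\tr A:=\frac1n\Tr A,\qquad \varphi_2(A)=\E\tr A .
\]
A family of such matrices \textit{converges jointly} if the functional has a
limit on every monomial in the family as $n\to\infty$ (almost surely, in the
case of $\varphi_1$). Two unital subalgebras of $\mathcal A$ are \textit{free}
if $\varphi(b_1\cdots b_l)=0$ whenever the $b_j$ come alternately from the two
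subalgebras and $\varphi(b_j)=0$ for all $j$.

Voiculescu \cite{voi} discovered that independent Gaussian Wigner matrices
become free in the limit, and Dykema \cite{dyk} removed the Gaussian
assumption. In a \textit{patterned matrix} the same random variable may fill
many positions. The limiting spectrum was found by Bryc, Dembo and Jiang
\cite{bdj} for Toeplitz and Hankel matrices, and by Hammond and Miller
\cite{hm} for Toeplitz matrices. Bose and Sen \cite{bs} isolated the
hypothesis behind these arguments, called Property B: no variable is repeated
more than a bounded number of times in a row. Bose, Hazra and Saha \cite{bhs}
proved joint convergence for independent copies of one pattern. Basu, Bose,
Ganguly and Hazra \cite{bbgh} proved it for several patterns, provided that
certain normalized circuit counts converge. Their theorem is our subject.

The proofs in \cite{bhs,bbgh} treat the mean and the fluctuation of a trace
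separately. For the mean, circuits with matches of order three or more are
discarded by a lemma from \cite{bdj,bs}. For the fluctuation, one needs a bound
on quadruples of circuits which goes back to \cite{bdj}. This is the delicate
step. The obvious count can be too large by a factor of $n$ or $n^2$, and the
loss is recovered in cases, according to the number of distinct variables
in the quadruple.

In later work, Kiran Kumar, Maurya and Saha \cite{kms} analyzed clusters of
circuits under Property B and obtained central limit theorems for a single
matrix. Bose and Vishwakarma \cite{bv} found another route to the Toeplitz and
Hankel limits through circulant-type matrices; it is specific to those
patterns and relies on the usual reduction to pair-partitions. General
comparison theorems with Gaussian matrices were proved by Brailovskaya and van
Handel \cite{bvh}. We shall not need any of these results.

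In Theorem~\ref{thm:joint} we obtain the main theorem of \cite{bbgh} from one
counting lemma, whose proof needs no such cases. Two observations make this
possible. First, we center the trace at the circuit count appearing in the
hypothesis, instead of at its mean. One estimate then controls both the mean
and the fluctuation. Second, we cut one edge from each circuit of a tuple and
count the tuple twice, from the first circuit to the last and from the last to
the first. Either bound may be too weak, but their geometric mean is always
good enough.

The language of circuits and the device of saving a power of $n$ by leaving one
edge until the end are from \cite{bdj,bs}. Our double count is related to the
sharing of a cost between the first and last appearances of a label, which is
used in the trace method for graph matrices; see Kothari, Potechin and Xu
\cite{kpx}. The order of the fluctuation is not new (compare
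\cite{bhs,bbgh,kms}). The contribution is the proof.

We also reprove the two principal applications in \cite{bbgh}. There the
hypothesis on circuit counts is checked for the five classical patterns, one
pair of patterns at a time. Theorem~\ref{thm:five} covers all five together,
by combining the volume method of \cite{bdj} with inclusion--exclusion.
Theorem~\ref{thm:free} gives the freeness of the Wigner matrices. Our estimate
reduces this to Gaussian entries, where the standard Schwinger--Dyson argument
applies (see \cite[Section 5.4]{agz}). The form of the other patterns plays no
role in it.

Section~\ref{sec:def} fixes the notation, Section~\ref{sec:main} states the
three theorems, and Section~\ref{sec:proofs} proves them.

\section{Definitions and notation}\label{sec:def}

\subsection{Patterned matrices and link functions}
Write $[n]=\{1,\dots,n\}$. A \textit{link function} is a symmetric map
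$L:[n]^2\to\mathbb Z^d$, which may depend on $n$. Together with an
\textit{input sequence} $\{x(z)\}$ it defines the matrix
$(x(L(i,j)))_{i,j\in[n]}$. The five classical examples are
\[
\begin{array}{ll}
\text{Wigner }(W): & L(i,j)=(\min(i,j),\max(i,j)),\\
\text{Toeplitz }(T): & L(i,j)=|i-j|,\\
\text{Hankel }(H): & L(i,j)=i+j,\\
\text{Reverse Circulant }(RC): & L(i,j)=(i+j)\bmod n,\\
\text{Symmetric Circulant }(SC): & L(i,j)=\min(|i-j|,\,n-|i-j|).
\end{array}
\]
We consider matrices $X^c_t=(x^c_t(L_c(i,j)))$, where $c\in[h]$ is the
\textit{color} and $t\in[p_c]$ is the \textit{index}. The assumptions are
those of \cite{bbgh}.
\begin{itemize}
\item[(A1)] (\textit{Property B}) There is $\Delta<\infty$ such that
$\#\{j\in[n]:L_c(i,j)=z\}\le\Delta$ for all $n,c,i,z$.
\item[(A2)] For each $n$, the real variables $x^c_t(z)$ are independent over
$(c,t,z)$, with mean $0$ and variance $1$. For every $s\geq1$ there is
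$M_s<\infty$ such that $\E|x^c_t(z)|^s\le M_s$ for all $n,c,t,z$.
\end{itemize}

\subsection{Circuits, trace formula and words}
Fix a monomial in the scaled matrices $n^{-1/2}X^c_t$, say
\[
q=n^{-k/2}X^{c_1}_{t_1}\cdots X^{c_k}_{t_k},\qquad k\ge1 .
\]
A \textit{circuit} is a map $\pi:\{0,\dots,k\}\to[n]$ with $\pi(0)=\pi(k)$.
For $a\in[k]$, its $a$-th \textit{edge} runs from $\pi(a-1)$ to $\pi(a)$ and
has the \textit{label}
\[
\ell_\pi(a)=\bigl(c_a,\,t_a,\,L_{c_a}(\pi(a-1),\pi(a))\bigr).
\]
A label $(c,t,z)$ names the input variable $x^c_t(z)$. Let $Z_\pi$ be the
product of the variables named by the $k$ edges of $\pi$. Then
\begin{equation}\label{eq:trace}
\widetilde\mu_n(q):=\tr q=n^{-1-k/2}\sum_\pi Z_\pi,
\qquad \widehat\mu_n(q):=\E\widetilde\mu_n(q).
\end{equation}

We identify a \textit{pair-matched word} with a partition $w$ of $[k]$ into
pairs. Let $CW(2)$ be the set of words with $c_a=c_b$ for every $\{a,b\}\in w$,
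and let $CIW(2)$ be the subset for which also $t_a=t_b$. With this convention
the index-dropping map $\psi$ of \cite{bbgh} is the inclusion
$CIW(2)\subset CW(2)$. For $w$ in $CW(2)$ and in $CIW(2)$ respectively, put
\begin{align*}
\Pi^*_C(w)&=\{\pi: L_{c_a}(\pi(a-1),\pi(a))=L_{c_b}(\pi(b-1),\pi(b))
 \text{ for all }\{a,b\}\in w\},\\
\Pi^*_{CI}(w)&=\{\pi:\ell_\pi(a)=\ell_\pi(b)\text{ for all }\{a,b\}\in w\}.
\end{align*}
The limits of $n^{-1-k/2}|\Pi^*_C(w)|$ and $n^{-1-k/2}|\Pi^*_{CI}(w)|$, when
they exist, are denoted by $p_C(w)$ and $p_{CI}(w)$.

Finally, let $N_\pi$ be the number of $w\in CIW(2)$ with
$\pi\in\Pi^*_{CI}(w)$. (This is the value that Wick's formula gives for
$\E Z_\pi$ when the inputs are Gaussian.) Set
\begin{equation}\label{eq:alpha}
\alpha_n(q):=n^{-1-k/2}\sum_\pi N_\pi
=\sum_{w\in CIW(2)}n^{-1-k/2}|\Pi^*_{CI}(w)| .
\end{equation}
The number $\alpha_n(q)$ does not depend on the input sequences.

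\section{Main results}\label{sec:main}

The first result is Theorem 3.1 of \cite{bbgh}, preceded by the estimate from
which we deduce it.

\begin{theorem}\label{thm:joint}
Assume \textup{(A1)} and \textup{(A2)}, and let $q$ be a monomial of length
$k$. For every integer $r\ge1$,
\begin{equation}\label{eq:key}
\E\bigl[(\widetilde\mu_n(q)-\alpha_n(q))^r\bigr]=O(n^{-r/2}).
\end{equation}
Suppose in addition that
\begin{equation}\label{eq:hyp}
p_C(w)\text{ exists for every }w\in CW(2).
\end{equation}
Then the following hold.
\begin{enumerate}
\item For each $w\in CIW(2)$, the limit $p_{CI}(w)$ exists and equals $p_C(w)$.
\item $\widehat\mu_n(q)\to\alpha(q):=\sum_{w\in CIW(2)}p_{CI}(w)$. If some
matrix occurs an odd number of times in $q$, then $\alpha(q)=0$. Otherwise $k$
is even and
\[
0\le\alpha(q)\le\frac{k!\,\Delta^{k/2}}{(k/2)!\,2^{k/2}} .
\]
\item $\widetilde\mu_n(q)\to\alpha(q)$ almost surely.
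\end{enumerate}
Thus, when \eqref{eq:hyp} holds for all $q$, the matrices $n^{-1/2}X^c_t$
converge jointly under $\varphi_1$ and $\varphi_2$, to a limit determined by
the link functions alone.
\end{theorem}

\begin{remark}
For even $r$ the order in \eqref{eq:key} cannot be improved. If $q=n^{-1/2}T$,
then $\widetilde\mu_n(q)=n^{-1/2}x(0)$ and $\alpha_n(q)=0$.
\end{remark}

The next result contains Theorem 3.2 of \cite{bbgh}, which is the case $h=2$.

\begin{theorem}\label{thm:five}
If each of $L_1,\dots,L_h$ is one of the five classical link functions, then
\eqref{eq:hyp} holds for every monomial.
\end{theorem}

The five link functions satisfy (A1) with $\Delta=2$. Hence under (A2) any
finite family of these matrices, scaled by $n^{-1/2}$, converges jointly.

\begin{theorem}\label{thm:free}
Let $W_1,\dots,W_p$ be Wigner matrices and $A_1,\dots,A_m$ patterned matrices,
the whole family satisfying \textup{(A1)} and \textup{(A2)}. Suppose that
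$\{n^{-1/2}A_j\}$ converges jointly under $\varphi_2$. Then
$\{n^{-1/2}W_i,\,n^{-1/2}A_j\}$ converges jointly under $\varphi_1$ and
$\varphi_2$ to a common limit, in which the algebra generated by the $W_i$ is
free of the algebra generated by the $A_j$.
\end{theorem}

\begin{remark}
By the first two theorems, the $A_j$ may be any mixture of Toeplitz, Hankel,
Reverse Circulant and Symmetric Circulant matrices. This gives Theorem 3.4 of
\cite{bbgh}. For general patterns, freeness is obtained there when the Wigner
matrix is complex Gaussian.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:joint}}
Arrange the edges of an $r$-tuple of circuits $(\pi_1,\dots,\pi_r)$ in the
array $[r]\times[k]$, with those of $\pi_i$ in row $i$. The tuple
\textit{induces} a partition of the array, in which two edges lie in the same
block exactly when their labels agree. An \textit{inner pair} is a block of
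size two contained in one row. Call a partition \textit{admissible} if it has
no singleton and no row is a union of inner pairs.

\begin{lemma}\label{lem:count}
Under \textup{(A1)}, an admissible partition is induced by at most
$\Delta^{r(k-1)}n^{r(k+1)/2}$ tuples of circuits.
\end{lemma}

\begin{proof}
Let $Q$ be the number of such tuples. In each row $i$ fix an edge $e_i$ that is
not in an inner pair, and let $R_i$ be the set of the other $k-1$ edges of the
row. Among the blocks that meet $R_i$, let $f_i$ be the number that meet no row
$j<i$, and $g_i$ the number that meet no row $j>i$.

A block counted in both $f_i$ and $g_i$ lies within row $i$. It has at least
two elements, and at least three if it contains $e_i$, so it has at least two
in $R_i$. A block counted only once has at least one element in $R_i$. Hence
\begin{equation}\label{eq:fg}
f_i+g_i\le |R_i|=k-1 .
\end{equation}

Suppose $\pi_1,\dots,\pi_{i-1}$ have been chosen, so that all their labels are
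known. To choose $\pi_i$, pick the terminal vertex of $e_i$ in one of $n$ ways
and walk round the circuit along $R_i$. This fixes every vertex of $\pi_i$. If
the block of the next edge has already been met, in an earlier circuit or
earlier in this walk, then its label is known and (A1) leaves at most $\Delta$
choices for the next vertex. There are exactly $f_i$ other steps, each with at
most $n$ choices. This gives the first of the bounds
\[
Q\le\prod_{i=1}^r\Delta^{k-1}n^{1+f_i},\qquad
Q\le\prod_{i=1}^r\Delta^{k-1}n^{1+g_i},
\]
and choosing the circuits in the order $\pi_r,\dots,\pi_1$ gives the second.
Multiplying them and using \eqref{eq:fg}, we get
$Q^2\le\Delta^{2r(k-1)}n^{r(k+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Put $Y_\pi=Z_\pi-N_\pi$. By \eqref{eq:trace} and \eqref{eq:alpha},
\begin{equation}\label{eq:expand}
\E\bigl[(\widetilde\mu_n(q)-\alpha_n(q))^r\bigr]
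=n^{-r(k+2)/2}\sum_{\pi_1,\dots,\pi_r}\E[Y_{\pi_1}\cdots Y_{\pi_r}].
\end{equation}
The summands are bounded uniformly in $n$, by (A2), H\"older's inequality and
$N_\pi\le k!$. A summand vanishes unless its induced partition is admissible:
\begin{itemize}
\item If row $i$ contains a singleton, then $N_{\pi_i}=0$. So
$Y_{\pi_i}=Z_{\pi_i}$, and the variable named by the singleton is a mean zero
factor independent of the rest of the product.
\item If row $i$ is a union of inner pairs, then $N_{\pi_i}=1=\E Z_{\pi_i}$.
So $Y_{\pi_i}$ has mean zero, and it is independent of the other factors
because it shares no label with them.
\end{itemize}
The number of partitions of the array does not depend on $n$. By
Lemma~\ref{lem:count} the sum in \eqref{eq:expand} is therefore
$O(n^{r(k+1)/2})$, which proves \eqref{eq:key}. Taking $r=1$, and then $r=4$
with Markov's inequality and the Borel--Cantelli lemma, we obtain
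\begin{equation}\label{eq:univ}
\widehat\mu_n(q)-\alpha_n(q)\to0,\qquad
\widetilde\mu_n(q)-\alpha_n(q)\to0\quad\text{almost surely}.
\end{equation}

If some matrix occurs an odd number of times in $q$, then $CIW(2)$ is empty and
$\alpha_n(q)=0$. Otherwise, choose a circuit in $\Pi^*_{CI}(w)$ from left to
right. There are $n$ choices for $\pi(0)$, at most $n$ at the first edge of each
pair, and at most $\Delta$ at the second. Summing over the pair-partitions
gives
\begin{equation}\label{eq:bounded}
0\le\alpha_n(q)\le\frac{k!}{(k/2)!\,2^{k/2}}\,\Delta^{k/2}.
\end{equation}

Now assume \eqref{eq:hyp}. For $w\in CIW(2)$, paired edges already agree in
color and index, so $\Pi^*_{CI}(w)=\Pi^*_C(w)$. This proves (1) and shows that
$\alpha_n(q)\to\alpha(q)$. Parts (2) and (3) follow from \eqref{eq:univ} and
\eqref{eq:bounded}.
\end{proof}

\begin{remark}
To see the two counts at work, take $r=4$, $k=3$ and the rows $abc$, $axx$,
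$byy$, $czz$, where equal letters form a block. Cut the first edge of each row.
Then $f=(2,1,1,1)$ and $g=(0,1,1,1)$. The two bounds have orders $n^9$ and
$n^7$, and their geometric mean is the required $n^8$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:five}}
Let $i,j,i',j'\in[n]$ and $(x,y,x',y')=(i,j,i',j')/n$. The equality
$L(i,j)=L(i',j')$ holds exactly when one of the alternatives on the
corresponding line below holds, where $\varepsilon\in\{-1,0,1\}$:
\[
\begin{array}{ll}
W: & (x',y')=(x,y)\ \text{ or }\ (x',y')=(y,x),\\
T: & y'=x'\pm(y-x),\\
H: & y'=x+y-x',\\
RC: & y'=x+y-x'+\varepsilon,\\
SC: & y'=x'\pm(y-x)+\varepsilon .
\end{array}
\]
Each alternative is an affine condition not involving $n$, and it expresses
$y'$ as an affine function of $x,y,x'$ with integer coefficients. Nothing else
about the patterns will be used.

Fix $w\in CW(2)$. For each pair $\{a<b\}\in w$ select an alternative for the
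color $c_a$ and impose it on $(v_{a-1},v_a,v_{b-1},v_b)$. Together with
$v_0=v_k$, each selection defines a convex set of points
$v=(v_0,\dots,v_k)\in(0,1]^{k+1}$. We obtain finitely many convex sets,
independent of $n$. The map $\pi\mapsto\pi/n$ identifies $\Pi^*_C(w)$ with the
set of points of $n^{-1}\mathbb Z^{k+1}$ in their union. By
inclusion--exclusion, it suffices to show that
\[
n^{-1-k/2}\,|K\cap n^{-1}\mathbb Z^{k+1}|
\]
converges whenever $K$ is the intersection of one or more of these sets.

Let $G=\{0\}\cup\{a:\{a<b\}\in w\}$, so that $|G|=1+k/2$. On $K$, each
coordinate $v_b$ with $b\notin G$ is an integer affine function of earlier
coordinates, and hence, by induction on $b$, of $v_G=(v_a)_{a\in G}$. So
$v\mapsto v_G$ maps $K$ bijectively onto a bounded convex set
$K'\subset\mathbb R^G$, and a point $v\in K$ lies in $n^{-1}\mathbb Z^{k+1}$
if and only if $v_G\in n^{-1}\mathbb Z^G$. The indicator of a bounded convex
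set is Riemann integrable. Therefore
\[
n^{-1-k/2}\,|K\cap n^{-1}\mathbb Z^{k+1}|
=n^{-|G|}\,|K'\cap n^{-1}\mathbb Z^G|\longrightarrow\operatorname{vol}(K'),
\]
where the volume is taken in $\mathbb R^G$ and may be zero. \qed

\subsection{Proof of Theorem~\ref{thm:free}}
We use the well-known Schwinger--Dyson criterion for freeness. We state it now
and include its proof after that of the theorem.

\begin{lemma}\label{lem:sd}
Let $\varphi$ be a linear functional on
$\mathbb C\langle s_1,\dots,s_p,a_1,\dots,a_m\rangle$ with $\varphi(1)=1$ and
$\varphi(uv)=\varphi(vu)$ for all $u,v$. Suppose that for every
$s\in\{s_1,\dots,s_p\}$ and every monomial $q$,
\begin{equation}\label{eq:sd}
\varphi(sq)=\sum_{q=usv}\varphi(u)\varphi(v),
\end{equation}
the sum being over the occurrences of $s$ in $q$. Then
$\mathcal S=\mathbb C\langle s_1,\dots,s_p\rangle$ and
$\mathcal D=\mathbb C\langle a_1,\dots,a_m\rangle$ are free.
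\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Recall that \eqref{eq:key}, \eqref{eq:univ} and \eqref{eq:bounded} were proved
without \eqref{eq:hyp}. Since $\alpha_n$ does not depend on the inputs,
\eqref{eq:univ} allows us to assume that all inputs are standard Gaussian and
to consider only $\widehat\mu_n$. By \eqref{eq:key} and \eqref{eq:bounded}, the
normalized trace of each monomial has bounded mean and variance $O(1/n)$. Put
$\widehat\mu_n(1)=1$.

Let $S$ be one of the scaled Wigner matrices, with entries
$S_{ij}=n^{-1/2}x_{ij}$, and let $q$ be a monomial in the scaled matrices. The
variable $x_{ij}$ occupies position $(j,i)$ and, if $i\ne j$, the further
position $(i,j)$. Gaussian integration by parts, $\E[xF(x)]=\E F'(x)$, gives
\begin{align*}
\widehat\mu_n(Sq)&=n^{-3/2}\sum_{i,j}\E[x_{ij}\,q_{ji}]\\
&=\sum_{q=USV}\E\Bigl[\frac1{n^2}\sum_{i,j}U_{jj}V_{ii}
 +\frac1{n^2}\sum_{i\ne j}U_{ji}V_{ji}\Bigr].
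\end{align*}
The first term in the bracket is $\tr U\,\tr V$. By the variance bound its mean
is $\widehat\mu_n(U)\widehat\mu_n(V)+O(1/n)$. The second term is at most
$(\tr UU^{\mathsf T}+\tr VV^{\mathsf T})/(2n)$ in absolute value. As the
matrices are symmetric, $UU^{\mathsf T}$ and $VV^{\mathsf T}$ are again
monomials, so this bound has mean $O(1/n)$. Hence
\begin{equation}\label{eq:approx}
\widehat\mu_n(Sq)=\sum_{q=USV}\widehat\mu_n(U)\,\widehat\mu_n(V)+O(1/n).
\end{equation}
By hypothesis $\widehat\mu_n$ converges on monomials with no Wigner factor. Any
other monomial can be rotated to begin with a Wigner factor. So
\eqref{eq:approx} and induction on the number of Wigner factors show that
$\widehat\mu_n$ converges on all monomials. The limit is tracial and satisfies
\eqref{eq:sd}, and Lemma~\ref{lem:sd} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sd}]
Let $b_1,\dots,b_l$ come alternately from $\mathcal S$ and $\mathcal D$, with
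$\varphi(b_j)=0$. We prove $\varphi(b_1\cdots b_l)=0$ by induction on $l$, the
case $l=1$ being trivial. Splitting a first factor into a scalar and a centered
element, we see that the induction hypothesis implies:
\begin{itemize}
\item[$(*)$] $\varphi$ vanishes on any alternating product of at least $2$ and
at most $l-1$ factors in which all factors after the first are centered.
\end{itemize}
If $l\ge3$ is odd, then
$\varphi(b_1\cdots b_l)=\varphi((b_lb_1)b_2\cdots b_{l-1})=0$ by $(*)$.

If $l$ is even, rotate so that $b_1\in\mathcal S$ and $b_l\in\mathcal D$. It is
enough to show that $\varphi(ub_2\cdots b_l)=0$ for each monomial
$u\in\mathcal S$, and we do this by induction on the degree of $u$. For $u=1$
it is the induction hypothesis on $l$. For $u=su'$, apply \eqref{eq:sd},
extended by linearity. The other occurrence of $s$ lies in $u'$ or in some
$b_j\in\mathcal S$ with $3\le j\le l-1$. In the first case the right-hand
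factor is $\varphi(vb_2\cdots b_l)$, with $v\in\mathcal S$ a monomial shorter
than $u$, and so it vanishes. In the second case it is
$\varphi(vb_{j+1}\cdots b_l)$ with $v\in\mathcal S$, which vanishes by $(*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agz} G.~W. Anderson, A.~Guionnet and O.~Zeitouni.
\textit{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{bbgh} R.~Basu, A.~Bose, S.~Ganguly and R.~S. Hazra. Joint convergence
of several copies of different patterned random matrices.
\textit{Electron. J. Probab.} 17 (2012), 1--33. Theorem numbers refer to
arXiv:1108.4099.

\bibitem{bhs} A.~Bose, R.~S. Hazra and K.~Saha. Convergence of joint moments
for independent random patterned matrices. \textit{Ann. Probab.} 39 (2011),
1607--1620.

\bibitem{bs} A.~Bose and A.~Sen. Another look at the moment method for large
dimensional random matrices. \textit{Electron. J. Probab.} 13 (2008), 588--628.

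\bibitem{bv} A.~Bose and P.~Vishwakarma. Revisiting Toeplitz and Hankel random
matrices via $*$-convergence of circulant-type matrices. arXiv:2605.16160, 2026.

\bibitem{bvh} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix
concentration inequalities. arXiv:2201.05142, 2022.

\bibitem{bdj} W.~Bryc, A.~Dembo and T.~Jiang. Spectral measure of large random
Hankel, Markov and Toeplitz matrices. \textit{Ann. Probab.} 34 (2006), 1--38.

\bibitem{dyk} K.~Dykema. On certain free product factors via an extended matrix
model. \textit{J. Funct. Anal.} 112 (1993), 31--60.

\bibitem{hm} C.~Hammond and S.~J. Miller. Distribution of eigenvalues for the
ensemble of real symmetric Toeplitz matrices. \textit{J. Theoret. Probab.} 18
(2005), 537--566.

\bibitem{kms} Kiran Kumar A.~S., S.~N. Maurya and K.~Saha. CLT for generalized
patterned random matrices: a unified approach. arXiv:2402.03745, 2024.

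\bibitem{kpx} P.~Kothari, A.~Potechin and J.~Xu. Sum-of-squares lower bounds
for independent set in ultra-sparse random graphs. arXiv:2406.18429, 2024.

\bibitem{voi} D.~Voiculescu. Limit laws for random matrices and free products.
\textit{Invent. Math.} 104 (1991), 201--220.

\end{thebibliography}
\end{document}
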